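\documentclass[12pt]{amsart}

\usepackage{amsthm}
\swapnumbers

\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{The Bridge Numbers of Tunnel-Number One Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a hyperbolic tunnel-number one knot with bridge number $m$ and toroidal bridge number $n$ if and only if $2 \leq 2n \leq m$. We also find the least toroidal bridge number of a knot whose tunnel has a given distance in the curve complex. It is a Pell number, and so grows exponentially. Both proofs rest on an inequality relating the toroidal bridge numbers of the three knots in a genus-two spine.
\end{abstract}

\maketitle

\section{Introduction}
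\label{introsect}

Let $T$ be a Heegaard surface for $S^3$. A knot $K$ is in \textit{$n$-bridge position} with respect to $T$ if it meets each of the two handlebodies in $n \geq 1$ arcs that are simultaneously parallel into $T$. The least such $n$ is the \textit{bridge number} $b_0(K)$ when $T$ is a sphere and the \textit{toroidal bridge number} $b_1(K)$ when $T$ is a torus. Thus torus knots, among which we count the unknot, have $b_1 = 1$.

Every non-trivial knot with $b_1 = 1$ has tunnel number one. The converse fails, by work of Moriah and Rubinstein~\cite{MR} and of Morimoto, Sakuma and Yokota~\cite{MSY}. Johnson~\cite{J} introduced a distance $d(\tau)$ for an unknotting tunnel $\tau$ and used it to find hyperbolic tunnel-number one knots with $b_1 > 1$ and $b_0$ arbitrarily large. Johnson and Thompson~\cite{JT} then bounded $b_1$ below by a linear function of the distance, with slope $1/2$, so that $b_1$ is unbounded as well; see also~\cite{MMS}. Bowman, Taylor and Zupan~\cite{BTZ} found explicit hyperbolic examples in which $b_0$ is known and $b_1$ lies between any given constant and $b_0/2$. For $b_0$ much more is known: Cho and McCullough~\cite{CMlevel}, building on the leveling theorem of Goda, Scharlemann and Thompson~\cite{GST}, gave a recursion and an exponential lower bound.

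We will determine exactly which values of $b_0$ and $b_1$ occur together, and replace the linear bound on $b_1$ by the best possible one.

\begin{Thm}
\label{mainthm}
Let $m$ and $n$ be positive integers. There is a hyperbolic, tunnel-number one knot $K$ with $b_0(K) = m$ and $b_1(K) = n$ if and only if $2n \leq m$.
\end{Thm}

\begin{Thm}
\label{pellthm}
Let $P_1 = 1$, $P_2 = 2$ and $P_k = 2P_{k-1} + P_{k-2}$. If $K$ has an unknotting tunnel of distance $d \geq 3$ then $b_1(K) \geq P_{d-2}$. For every $d \geq 3$, equality holds for some knot.
\end{Thm}

The bound grows like $(1+\sqrt{2})^d$. In the theory of Cho and McCullough~\cite{CMtree}, each tunnel $\tau$ of a non-trivial knot $K_\tau$ is built from two simpler tunnels, which we call its \textit{parents}. The \textit{children} of a given pair of tunnels are indexed by slopes, that is, by vertices of a Farey graph. The theorems come from the following three lemmas.

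\begin{Lem}
\label{halflem}
Every non-trivial tunnel-number one knot $K$ satisfies $2b_1(K) \leq b_0(K)$.
\end{Lem}

\begin{Lem}
\label{addlem}
If $\tau$ has parents $\lambda, \rho$ and neither $K_\lambda$ nor $K_\rho$ is a torus knot then $b_1(K_\tau) \geq b_1(K_\lambda) + b_1(K_\rho)$.
\end{Lem}

\begin{Lem}
\label{farlem}
Let $\{\lambda,\rho\}$ be a pair of tunnels of non-trivial knots. Every child $\tau$ outside a bounded subset of the Farey graph satisfies
\[ b_1(K_\tau) \geq b_1(K_\lambda) + b_1(K_\rho), \qquad d(\tau) = 1 + \min\{d(\lambda), d(\rho)\}. \]
\end{Lem}

Johnson~\cite{J} asked whether tunnels can be leveled with respect to an unknotted torus. The proof of Lemma~\ref{addlem} gives a positive answer for all tunnels of distance at least four.

\begin{Thm}
\label{levelthm}
Under the hypothesis of Lemma~\ref{addlem}, which holds whenever $d(\tau) \geq 4$, the tunnel can be slid into a torus with respect to which $K_\tau$ is in $b_1(K_\tau)$-bridge position.
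\end{Thm}

We do not settle the question for the remaining tunnels, and we prove equality in Lemma~\ref{addlem} only under a further hypothesis (Corollary~\ref{exactcoro}).

Section~\ref{defsect} reviews the tree of tunnels and Section~\ref{bridgesect} proves Lemma~\ref{halflem}. Sections~\ref{splitsect} and~\ref{thinsect} adapt the thin position of Hayashi and Shimokawa~\cite{HS} and Taylor and Tomova~\cite{TT} to spines, with an analysis of upper and lower disks modeled on~\cite{GST}. Section~\ref{ccompsect} concerns the curve complex. We prove Lemmas~\ref{addlem} and~\ref{farlem} and Theorem~\ref{levelthm} in Section~\ref{torbridgesect}, and Theorems~\ref{mainthm} and~\ref{pellthm} in Section~\ref{mainthmsect}.

\section{Unknotting Tunnels and Spines}
\label{defsect}

Fix a genus-two Heegaard splitting $(\Sigma, H_1, H_2)$ of $S^3$. We use the same name for a disk in $H_1$ and its boundary.

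\begin{Def}\textup{
A \textit{tunnel} is an isotopy class $\tau$ of non-separating disks in $H_1$. The knot $K_\tau$ is the core of the solid torus obtained by cutting $H_1$ along $\tau$, and $\tau$ is \textit{primitive} if $K_\tau$ is trivial. The \textit{distance} $d(\tau)$ is the distance in the curve complex $C(\Sigma)$ from $\tau$ to the set $\mathbf{H_2}$ of curves that bound disks in $H_2$.
}\end{Def}

An arc dual to $\tau$ is an unknotting tunnel for $K_\tau$, and all unknotting tunnels arise in this way. If $K_\tau$ is non-trivial then $d(\tau) \geq 2$~\cite{J}, which means that $\tau$ meets every curve of $\mathbf{H_2}$. If $d(\tau) \geq 3$ then $K_\tau$ is hyperbolic~\cite[Section 3]{CMlevel}.

A \textit{pair} or \textit{triple} consists of two or three distinct, disjoint tunnels. A pair cuts $\Sigma$ into a four-holed sphere. An essential, non-peripheral curve in this sphere is a \textit{slope}, and bounds a disk in $H_1$. Dual to a pair is a \textit{rose} with one vertex and two petals. Dual to a pair together with a slope is a trivalent \textit{spine}. This is a $\theta$-curve if the slope is non-separating, and otherwise an \textit{eyeglass}, made of two loops and a \textit{stem}. The cycles of a spine are the knots $K_\delta$ of the tunnels $\delta$ dual to its edges. To \textit{flip} an edge that is not a loop is to replace its dual disk by another slope for the pair dual to the other two edges.

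The following description is from~\cite{CMtree}. The pairs and triples, joined by inclusion, form a tree. Those with only primitive members form a subtree, as do those containing a given tunnel. For non-primitive $\tau$, the triple containing $\tau$ that is closest to the primitive subtree is $\{\lambda,\rho,\tau\}$ for some $\lambda, \rho$. These are the \textit{parents} of $\tau$ (its principal pair), and $\tau$ is their \textit{child}. If a pair has a non-primitive member then one member is a parent of the other, and all but one of its non-separating slopes are its children.

Let $\cB(\tau)$ consist of a non-primitive tunnel $\tau$ and all its descendants. A tunnel disjoint from a member of $\cB(\tau)$ either belongs to $\cB(\tau)$ or is a parent of $\tau$. We call $\tau$ \textit{regular} if neither parent is primitive. In this case no tunnel disjoint from $\tau$ is primitive.

\begin{Thm}[Cho and McCullough~{\cite[Theorem 5.1]{CMlevel}}]
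\label{cmthm}
If $\tau$ is regular, with parents $\lambda, \rho$, then $b_0(K_\tau) = b_0(K_\lambda) + b_0(K_\rho)$.
\end{Thm}

\begin{Thm}[Boileau, Rost and Zieschang~\cite{BRZ}; Cho and McCullough~\cite{CMtorus}]
\label{torusthm}
A regular tunnel of a torus knot is its middle tunnel, and both of its parents are tunnels of torus knots.
\end{Thm}

A connected, properly embedded surface is \textit{essential} if it is incompressible and not boundary parallel. We need the next result only for $S^3$; it is quoted in general in~\cite[Section 4]{GST}.

\begin{Thm}[Morimoto~\cite{Mor}]
\label{morthm}
Every essential planar surface in $H_2$ has a boundary component that does not bound a non-separating disk in $H_1$.
\end{Thm}

\section{Bridge Number}
\label{bridgesect}

In this section, height refers to a function on $S^3$ whose levels are Heegaard tori, apart from two core circles. A knot with $i$ maxima has $b_1 \leq i$.

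\begin{Def}\textup{
A pair $\{\lambda,\rho\}$ has \textit{type} $(i,j)$ if its rose can be isotoped so that all four edge-ends descend from the vertex, and the petals $K_\lambda$, $K_\rho$ have $i$ and $j$ maxima, respectively. A triple is \textit{flat along} its member $\rho$ if its $\theta$-curve can be isotoped so that $K_\rho$ lies in a level torus, while the remaining edge rises from both ends and has a single critical point.
}\end{Def}

The next lemma is a version of the efficient cabling of~\cite{CMlevel}.

\begin{Lem}
\label{steplem}
If $\{\lambda,\rho\}$ has type $(i,j)$ and $\{\lambda,\rho,\tau\}$ is a triple then $\{\tau,\rho\}$ has type $(i+j,j)$. In particular $b_1(K_\tau) \leq i+j$.
\end{Lem}

\begin{proof}
Four-string braids act transitively on slopes. So the $\theta$-curve is obtained from the rose by replacing the vertex with a monotone braid capped by two arches, whose tops are joined by a level edge $t$ dual to $\tau$. Here $K_\tau$ has $i+j$ maxima. Slide one end of $t$ along the edge dual to $\lambda$ until it reaches the other end. This gives the rose of $\{\tau,\rho\}$. Its second petal is $t$ followed by a parallel copy of that edge, and has $j$ maxima once $t$ is tilted down from the vertex.
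\end{proof}

\begin{Lem}
\label{flatlem}
A triple with a primitive member $\rho$ is flat along $\rho$. If any triple $\{\rho,\delta,\delta'\}$ is flat along $\rho$ then:
\begin{enumerate}
\item Each of its three pairs has type $(1,1)$.
\item The pair $\{\rho,\delta\}$ has a separating slope $\sigma$, meeting $\delta'$ twice, such that the triple stays flat along $\rho$ when $\delta'$ is replaced by its image under any power of the Dehn twist about $\sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $r$ be the edge dual to $\rho$. If $\rho$ is primitive then $r$ meets the solid torus exterior of $K_\rho$ in an arc with handlebody complement. This arc is boundary parallel~\cite{Gor}, so it can be given a single maximum. Push $K_\rho$ out to the boundary of its neighborhood, along an annulus containing the two ends of $r$. The triple is now flat.

For (1), the rose of $\{\delta,\delta'\}$ is obtained by splitting $r$ into two parallel strands from each end up to its maximum. Tilting the two level arcs gives type $(1,1)$. For the rose of $\{\rho,\delta\}$, shrink the edge dual to $\delta'$ to a point within its level, tilt $K_\rho$ up from this point, and reverse the height function. The pair $\{\rho,\delta'\}$ is symmetric. For (2), shrink the same edge until it is short and insert full twists between the two ends of $r$, just above it.
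\end{proof}

The twisting in (2) is closely related to the splitting constructions of~\cite{CMsplit}. Define $u(\tau) = 1$ if $\tau$ is not regular, and $u(\tau) = u(\lambda) + u(\rho)$ if $\tau$ is regular with parents $\lambda,\rho$.

\begin{proof}[Proof of Lemma~\ref{halflem}]
We show that $b_1(K_\tau) \leq u(\tau) \leq b_0(K_\tau)/2$ for non-primitive $\tau$. The second inequality follows by induction from Theorem~\ref{cmthm}, since non-trivial knots have $b_0 \geq 2$. If $\tau$ is not regular, the first follows from Lemma~\ref{flatlem}.

For regular $\tau$, it suffices by Lemma~\ref{steplem} to show that the parents $\{\lambda,\rho\}$ have type $(u(\lambda),u(\rho))$. Say that $\rho$ has parents $\lambda, \lambda'$. If $\rho$ is regular, use induction and Lemma~\ref{steplem}. If not, then $\lambda'$ is primitive, $u(\lambda) = u(\rho) = 1$, and Lemma~\ref{flatlem} applies to $\{\lambda',\lambda,\rho\}$.
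\end{proof}

\section{Generalized Splittings}
\label{splitsect}

Let $G \subset S^3$ be a link or a trivalent graph that no sphere meets exactly once. Surfaces are transverse to $G$, and their points of intersection with $G$ are \textit{punctures}.

A \textit{block} is either a product $F \times I$ meeting $G$ in vertical arcs, with $F$ a closed connected surface, or a ball meeting $G$ in the cone on zero, two or three points. A \textit{body} $C$ is a connected union of disjoint blocks and one-handles. The handles are attached to the balls and to the surfaces $F \times \{1\}$, and each misses $G$ or meets it in its core. The surfaces $F \times \{0\}$ form $\partial_- C$, and the rest of the boundary is $\partial_+ C$. These are the v.p.-compressionbodies of~\cite{TT}. Cutting a body along a disk with boundary in $\partial_+ C$ and at most one puncture yields one or two bodies~\cite[Lemma 3.5]{TT}. Gluing a body along its $\partial_+$ to a component of $\partial_-$ of another yields a body.

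\begin{Def}\textup{
A \textit{splitting} $\cH$ of $G$ is a collection of disjoint closed surfaces cutting $S^3$ into bodies. Each surface is either \textit{thick}, and is $\partial_+$ of both adjacent bodies, or \textit{thin}, and lies in $\partial_-$ of both. The \textit{genus} $g$ of $\cH$ is the total genus of the thick surfaces minus that of the thin ones. For $L \subset G$, the \textit{net number} $n(L)$ is the number of points of $L$ on thick surfaces minus the number on thin ones.
}\end{Def}

The \textit{complexity} of a surface is the pair (genus, number of punctures), ordered lexicographically. The complexity of $\cH$ is the list of complexities of its thick surfaces in non-increasing order, again ordered lexicographically. This is a well-ordering. Replacing a thick surface by any number of simpler ones lowers the complexity.

A splitting of a spine is also a splitting of each of its cycles. The thick and thin surfaces are the vertices and edges of a tree, so $2-2g$ is the Euler characteristic of the thick surfaces minus that of the thin ones. Choose a thick surface $T$ as root, and for any other thick surface $S$ let $F_S$ be the adjacent thin surface in the direction of $T$. Then
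\begin{equation}
\label{genuseq}
g = \mathrm{genus}(T) + \sum_{S \neq T} \bigl(\mathrm{genus}(S) - \mathrm{genus}(F_S)\bigr),
\end{equation}
and every term is non-negative. From now on $g \leq 1$, so some thick surface has genus $g$. For knots, the following amalgamation appears in~\cite{TTsat}.

\begin{Lem}
\label{amallem}
Let $\cH$ be a splitting of a link $J$ and let $T$ be a thick surface of genus $g$. Then $T$ can be changed by finger moves, each adding two punctures, into a single surface that is a splitting of $J$ with the same net numbers. The finger moves can avoid any given arc in $T$.
\end{Lem}

\begin{proof}
Root the tree at $T$ and let $S \neq T$ be a leaf. By (\ref{genuseq}), $S$ and $F_S$ have the same genus. So the body between them is a product with vertical arcs together with some number $k$ of trivial arcs ending on $S$. Let $C$ be the body on the other side of $F_S$. Join each of the $k$ arcs to $\partial_+ C$ by a vertical path that avoids the handles of $C$, and push fingers of $\partial_+ C$ along these paths to cross the arcs. Then delete $S$ and $F_S$.

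One side of the new $\partial_+ C$ has gained $k$ balls, each containing a trivial arc. The other side is $C$ with the body beyond $S$ glued in along $F_S$. Both are bodies, and no net number has changed. Repeat until only $T$ remains.
\end{proof}

\begin{Coro}
\label{amalcoro}
Any thick surface of genus $g$ is a Heegaard surface for $S^3$ and meets each component $J_0$ of $J$ at most $n(J_0)$ times. If $J$ is a non-trivial knot then
\[ 2b_g(J) \leq n(J) \quad \text{and} \quad 2b_1(J) \leq n(J) + 2g - 2. \]
If $J$ is an unlink of $k \leq 2$ components then $n(J) + 2g \geq 2k$.
\end{Coro}

\begin{proof}
Each side of the final surface is a handlebody containing trivial arcs and, if $g=1$, at most one core. The two cores are unknotted and linked. Finally $b_1 \leq b_0 - 1$ for non-trivial knots, by tubing along a bridge.
\end{proof}

\section{Simplifying a Splitting}
\label{thinsect}

Throughout this section, $G$ is a spine of $H_1$ whose cycles are all knotted, and $\cH$ is a splitting of $G$ of genus at most one.

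No sphere meets $G$ once. Otherwise $G$ is an eyeglass and the free group $\pi_1(H_2)$ is a free product of two non-trivial knot groups. If a sphere meets $G$ twice then, by parity, both punctures are on one edge, and one side is a ball containing only an arc. The group of this arc injects into $\pi_1(H_2)$, so the arc is unknotted.

\begin{Lem}
\label{discardlem}
Suppose a thin sphere bounds a ball $B$ that misses $G$ or is a regular neighborhood of a point or a non-loop edge of $G$. Deleting all surfaces in $B$, including $\partial B$, gives a splitting of lower complexity and no greater genus. If $L \subset G \cap B$ consists of at most two disjoint arcs with ends on $\partial B$, then $n(L)$ rises by at most twice the drop in genus.
\end{Lem}

\begin{proof}
The ball $B$ is a body and contains a thick surface, so the result is a splitting of lower complexity. Close up the $k$ arcs of $L$ to an unlink by gluing a second ball to $B$. The surfaces interior to $B$ form a splitting of this unlink, say with genus $g'$ and net number $n'$. The deletion lowers the genus by $g'$ and raises $n(L)$ by $2k - n'$. Apply Corollary~\ref{amalcoro}.
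\end{proof}

Call $\cH$ \textit{reduced} if no body is a product block and every thin sphere has at least three punctures. In a reduced splitting:

\smallskip
$(*)$ \textit{If $C$ is a body, or is cut from one along a disk, and $\partial_+ C$ is a sphere with at most three punctures, then $C$ is a single block. It is a ball if there are at most two punctures.}
\smallskip

Indeed, the blocks of $C$ are arranged in a tree, and all but at most one are balls with zero or two punctures, which can be absorbed. Since $G$ has knotted cycles, it follows that every thick sphere of a reduced splitting has at least four punctures.

We regard $H_1$ as a thin neighborhood of $G$, and call the components of $\Sigma$ cut along $\cH$ \textit{regions}. By Corollary~\ref{amalcoro}, every cycle of $G$ meets $\cH$. So at most one edge misses $\cH$, and it is not a loop. Thus the regions are annuli, pairs of pants and at most one four-holed sphere. If an edge misses $\cH$ then $\cH$ remains a splitting after any flip of this edge, since for every slope its neighborhood consists of two ball blocks and a handle.

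For a body $C$, let $N$ be the union of $\partial_- C \cap H_2$ and the regions in $C$. Inspecting the blocks, we see that $C \cap H_2$ is obtained from $N \times I$, with $\partial N \times I$ collapsed, by adding zero-handles and one-handles on the $N \times \{1\}$ side. In particular $N$ is incompressible in $C \cap H_2$.

A \textit{c-disk} for the thick surface $T = \partial_+ C$ is a disk in $C$ with at most one puncture, whose boundary lies in $T$ and bounds no disk there with at most one puncture. A \textit{$\partial$-disk} is a disk in $C \cap H_2$ bounded by an essential arc in a region and an arc in $T$. The \textit{base} of either kind of disk is its intersection with $T$. Every essential arc $\alpha$ in a region with both ends on $T$ gives a $\partial$-disk $\alpha \times I$.

\begin{Lem}
\label{sweeplem}
If $\cH$ is reduced then some thick surface $T$ has disks $D_+$, $D_-$ on opposite sides such that one of the following holds.
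\begin{enumerate}
\item Each is a c-disk or a $\partial$-disk, and their bases are disjoint in $T \cap H_2$.
\item They are c-disks, exactly one is punctured, and their bases cross once.
\end{enumerate}
If some thin surface meets $H_2$ in a compressible surface then (1) holds with two c-disks.
\end{Lem}

\begin{proof}
Choose an essential disk $E \subset H_2$ so that $\partial E$ meets $\cH$ minimally and, subject to this, $E$ meets the thin surfaces minimally. Note that $\partial E$ does meet $\cH$, because it crosses every tunnel dual to an edge of $G$. If $E$ meets the thin surfaces in some circle, let $E'$ be an innermost subdisk. If it meets them only in arcs, let $E'$ be an outermost subdisk. If it misses them, let $E' = E$. For the last sentence of the lemma, take $E'$ instead to be a compressing disk for a thin surface whose interior misses the thin surfaces.

Now $E'$ lies in the two bodies $C_\pm$ adjacent to a thick surface $T$. Let $\beta$ be the part of $\partial E'$ on a thin surface, possibly empty. Name the bodies so that $\beta \subset C_-$, and think of $C_+$ as the upper one. Sweep out $(C_- \cup C_+) \cap H_2$ by copies $S_t$ of $T \cap H_2$, for $-1<t<1$, all with the same boundary. At the two ends they converge to $N_\pm$ together with the cores of the handles. We take the sweep-out generic with respect to $E'$.

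Call a component of $E' \cap S_t$ \textit{essential} unless it is a circle bounding a disk in $S_t$. Label a regular level $+$ (or $-$) if some essential component cuts off a subdisk of $E'$ that misses $\beta$, contains no other essential component, and begins above (or below) $S_t$. Surgery along the inessential circles turns this subdisk into an upper (or lower) c-disk or $\partial$-disk with the same base.

Every regular level has a label. Otherwise $\partial E'$ lies in $N_-$, where it is essential, and surgery produces a compressing disk for $N_-$. If one level has both labels, or two levels separated by a single tangency have opposite labels, then the two bases can be projected to disjoint curves in $T \cap H_2$, and (1) holds.

For $t$ near $1$, every component of $E' \cap S_t$ cuts off a small upper subdisk, so the label is $+$. For $t$ near $-1$, every component cuts off a small lower subdisk, except for one curve $\gamma$ parallel to the component of $\partial E' \cap N_-$ that contains $\beta$. So we may assume that $\gamma \subset N_- \times \{1\}$ is the base of an upper disk $D_+$. It remains to find $D_-$.

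Cancel the zero-handles of $C_- \cap H_2$. If a one-handle remains, its cocore misses $\gamma$, and is a c-disk because no component of $N_-$ is a sphere or a disk. Otherwise $N_-$ is connected. As $C_-$ is not a product block, it has a region $R$ that is not an annulus running from $\partial_- C_-$ to $T$. Some boundary circle of $R$ lies on $\partial_- C_-$; call such circles \textit{thin}. For a thin circle $f$ of $R$, the annulus $f \times I$ capped with a meridian disk of $G$ is a punctured disk $D_f$. It is a c-disk by $(*)$.

If $\gamma$ misses a thin circle $f$ of $R$, take $D_- = D_f$. This completes the proof when $\beta = \partial E'$, and in particular proves the last sentence of the lemma. Assume now that $\gamma$ meets every thin circle of $R$, and let $f$ be one of them.

Suppose $\gamma$ is an arc. Then $\gamma \cap R$ consists of one or two arcs, each running from a thin circle to $T$, and $R$ is not an annulus. Take a neighborhood in $R$ of $f$ and the arcs of $\gamma \cap R$ that end on $f$. Its frontier consists of arcs that miss $\gamma$ and have both ends on $T$. One of them is essential and gives a $\partial$-disk $D_-$.

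Suppose $\gamma$ is closed, so that $D_+$ is an unpunctured c-disk and $\gamma \cap R$ is one arc. If $\gamma$ crosses $f$ once then $D_f$ satisfies (2). Otherwise $f$ is the only thin circle of $R$, and $R$ has at least two circles on $T$. Join two of them by an arc crossing $\gamma$ at most once, and let $D_-$ be its $\partial$-disk. If the bases cross, slide $\partial D_+$ along the base of $D_-$ and over the puncture at one end. This gives a once-punctured disk whose boundary misses that base. If it is a c-disk then (1) holds. If not, $\gamma$ bounds a twice-punctured disk $\Delta \subset T$. By $(*)$, $D_+$ then cuts off a ball containing a trivial arc. This arc has a $\partial$-disk whose base lies in $\Delta$ and misses the base of $D_-$ in $T \cap H_2$, so again (1) holds.
\end{proof}

A \textit{weight} assigns a number $w_e \geq 0$ to each edge of $G$, satisfying the triangle inequalities at both vertices. The corresponding \textit{weighted net number} is $\sum w_e \, n(e)$. For example, the net number of a cycle has this form. The \textit{legs} of a non-loop edge are the four other edge-ends at its two vertices. The dual disk of the edge separates the legs into two pairs.

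\begin{Lem}
\label{movelem}
Possibly after flipping an edge that misses $\cH$, one of the following holds.
\begin{enumerate}
\item[(a)] $G$ has a splitting of lower complexity. Either its genus is the same and no weighted net number rises, or its genus is lower and the only change in net numbers is that one edge gains at most two.
\item[(b)] $g=1$, and an isotopy of $G$ moves a cycle $c$ into a thick torus $T$ without adding intersections of $T$ with $G \setminus c$. In particular $c$ is a torus knot.
\item[(c)] A non-loop edge $e$ meets $\cH$ in just one point, on a thick surface $T$. Some flip of $e$, with new edge $e'$, has a splitting of lower complexity in which $n(e') = -1$. There are two possibilities.

\smallskip
\noindent\textup{Rung:} The genus is unchanged and the disks dual to $e$ and $e'$ meet twice. Two legs, separated from each other by both disks, each add one to the net number of their edge, and the other two add nothing. Also $e$, extended along one leg at each end, is parallel to an arc in $T$.

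\smallskip
\noindent\textup{Clasp:} The genus drops from one to zero, all four legs add one, and $e'$ separates the legs into the same pairs as $e$.
\end{enumerate}
\end{Lem}

\begin{proof}
If a body is a product block, delete its two boundary surfaces. This changes neither the genus nor any net number, so (a) holds. If a thin sphere has at most two punctures, (a) follows from Lemma~\ref{discardlem}. So assume $\cH$ is reduced, and take $T$ and $D_\pm \subset C_\pm$ from Lemma~\ref{sweeplem}. Write $T/D$ for $T$ compressed along a c-disk $D$. Each component of $T/D$ is simpler than $T$.

\textit{Two c-disks.} If their bases are disjoint, replace $T$ by the thick surfaces $T/D_+$ and $T/D_-$, with the thin surface $T/(D_+ \cup D_-)$ between them. The outer bodies are cut from $C_\pm$, and the inner ones are products with a handle attached. The net numbers and the net Euler characteristic are unchanged, so (a) holds.

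If their bases cross once, say with $D_-$ punctured, replace $T$ by the sphere $T/D_-$. Below it is $C_-$ cut along $D_-$. Above it is $C_+$ cut along $D_+$, together with a neighborhood of $D_+ \cup D_-$, which is a ball containing a trivial arc. The genus drops and one edge gains two, so (a) holds.

\textit{The types of $\partial$-disks.} An essential arc in a four-holed sphere misses some slope. So after a flip we may assume that each $\partial$-disk among $D_\pm$ meets $\Sigma$ in a spanning arc of an annulus (a \textit{bridge}), an arc joining two circles of a vertex's pair of pants (a \textit{seam}), or an arc joining one such circle to itself (a \textit{wave}). Extend the bases radially to the punctures. They are then disjoint except at punctures.

Take a neighborhood of the disk together with the part of $G$ along which it runs. For a bridge or seam, its frontier is a disk with at most one puncture, whose boundary encloses two punctures of $T$. This is a c-disk, since $T$ is a torus or has at least four punctures. For a wave, the base is a loop at a puncture $p$ and the frontier is two once-punctured disks, one on each side of the loop. At least one of these is a c-disk, for the same reason. Hence if the extended bases are disjoint, we are back in the case of two c-disks.

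Suppose $D_+$ is a wave at $p$ and the other base reaches $p$ from only one side of the loop. Consider the frontier disk on the opposite side. If it is a c-disk, use it in place of $D_+$. If not, the loop bounds a once-punctured disk on that side, and by $(*)$ the frontier disk cuts off a trivial arc. So there is a seam with base in this once-punctured disk, and we use it in place of $D_+$. Treat $D_-$ in the same way. Two cases remain: each disk is a bridge or a seam and their bases share endpoints, or they are waves whose bases cross at a common puncture.

\textit{Two shared endpoints.} The two disks carry a cycle $c$ into $T$. Since $c$ is knotted, $T$ is a torus, and it is a Heegaard torus by Corollary~\ref{amalcoro}. This is (b).

\textit{One shared point.} Let $B$ be a regular neighborhood of $D_+ \cup D_-$ together with the tree in $G$ along which they run. Since the disks collapse onto this tree, $B$ is also a regular neighborhood of the tree. The surface $T$ meets $\partial B$ in one circle, which divides $\partial B$ into an upper and a lower hemisphere. Let $T_+$ and $T_-$ be the unions of $T \setminus B$ with these hemispheres. The part of $C_\pm$ outside $B$ is a body, because up to a collar it is cut from $C_\pm$ along the frontier disks described above.

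If the disks are not waves, let the base of $D_+$ run from $p$ to $q$ and that of $D_-$ from $q$ to $r$. Suppose one disk, say $D_-$, is a bridge. Then $B$ is a ball block and its lower hemisphere has one puncture, so we may replace $T$ by $T_+$. This removes the punctures $p$ and $q$. If $D_+$ is a seam, it also adds one puncture, on the third edge at its vertex. By the triangle inequality, (a) holds.

Otherwise both disks are seams or both are waves. The edge $e$ through the shared puncture then joins a vertex in $C_+$ to a vertex in $C_-$, and $B$ is a neighborhood of $e$. The circle $T \cap \partial B$ has two legs on each side, so it is a slope. Flip $e$ to this slope, with one new vertex in each half of $B$. Take $T_+$ and $T_-$ as thick surfaces, and take $T \setminus B$ together with the equatorial disk as a thin surface between them. Each of the two new bodies is a product with a vertex block attached by a handle. So this is a splitting, and $n(e') = -1$.

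For two seams, $T_\pm$ have one puncture fewer than $T$. The graph $G \cap B$ is a planar letter H whose crossbar is $e$. Its legs through $p$ and $r$ are at opposite corners, and they have the same net contribution as before. The other two legs each gain one. The disk dual to $e$ separates left from right, the equator separates top from bottom, and $D_+ \cup D_-$ gives the parallelism. So $e$ is a rung. For two waves, $T \cap B$ is a torus with one hole, $T_\pm$ are spheres, and each hemisphere meets the two legs at one vertex of $e$. So $e$ is a clasp.
\end{proof}

\section{Geometry of the Curve Complex}
\label{ccompsect}

In this section $\{\lambda,\rho\}$ is a pair of tunnels of non-trivial knots and $Y \subset \Sigma$ is the complementary four-holed sphere. Every essential arc in $Y$ misses a unique slope. For a curve $x$ other than $\lambda$ and $\rho$, the projection $\pi_Y(x)$ is the non-empty set of slopes determined by the components of $x \cap Y$. Curves that meet at most twice have projections within a universally bounded distance of each other in the Farey graph. The same holds for projections to an annulus, when both curves cross its core.

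\begin{Thm}[Masur and Schleimer~{\cite[Theorem 1.1]{MS}}]
\label{msthm}
Let $X \subset \Sigma$ be an essential subsurface that no curve of $\mathbf{H_2}$ can be isotoped to miss. If $\pi_X(\mathbf{H_2})$ is unbounded then $X$ is not an annulus. Moreover, either $X$ is compressible in $H_2$, or $X$ is a component of the horizontal boundary of an $I$-bundle that is cut from $H_2$ along its vertical boundary.
\end{Thm}

\begin{Lem}
\label{bddlem}
The set $\pi_Y(\mathbf{H_2})$ is bounded.
\end{Lem}

\begin{proof}
Every curve of $\mathbf{H_2}$ meets both $\lambda$ and $\rho$, so $Y$ is incompressible and we need only exclude the $I$-bundle. As $\Sigma$ cannot contain two disjoint copies of $Y$, it would be a twisted bundle over a projective plane with two holes. Its vertical annuli are boundary parallel by Theorem~\ref{morthm}. So $H_2$ is the whole bundle, and $\lambda, \rho$ are the cores of the vertical annuli. The bundle over a non-separating arc with both ends on one hole is then an essential disk that misses $\lambda$ or $\rho$, a contradiction.
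\end{proof}

\begin{Lem}
\label{pathlem}
For each $M$, every child $\tau$ of $\{\lambda,\rho\}$ outside a bounded set has the following property. If a curve $x$ meets some $\tau^* \in \cB(\tau)$ at most twice, then every path in $C(\Sigma)$ of length at most $M$ from $x$ to $\mathbf{H_2}$ contains $\lambda$ or $\rho$.
\end{Lem}

\begin{proof}
A path avoiding $\lambda$ and $\rho$ bounds the distance from $\pi_Y(\tau^*)$ to $\pi_Y(\mathbf{H_2})$ in terms of $M$. By Lemma~\ref{bddlem}, it suffices to show that $\tau \in \pi_Y(\tau^*)$.

Any $\delta \in \cB(\tau)$ other than $\tau$ crosses $\lambda \cup \rho$. An outermost subdisk of $\delta$ gives an arc of $\delta \cap Y$ with both ends on the same boundary circle. We claim that all such arcs have slope $\tau$. This is clear if $\delta$ is disjoint from $\tau$. Suppose it holds for $\delta$. The hyperelliptic involution preserves every curve and exchanges the two sides of $\lambda$ and of $\rho$. So $\delta$ has two such arcs, based on opposite circles, and they cut $Y$ into three annuli. Any essential arc disjoint from these two, with both ends on one circle, also has slope $\tau$. The claim therefore passes from $\delta$ to its children.
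\end{proof}

Large projections were used in a similar way to prescribe distance in~\cite{IJK}.

\begin{Lem}
\label{twistlem}
Let $\sigma$ be a separating slope and $\delta$ a slope meeting it twice. The image $\delta_k$ of $\delta$ under $k$ Dehn twists about $\sigma$ has $d(\delta_k) \geq 3$ for all large $k$.
\end{Lem}

\begin{proof}
A disk of $H_2$ missing $\sigma$ would show that a loop of the eyeglass dual to $\{\lambda,\rho,\sigma\}$ is unknotted. So by Theorem~\ref{msthm}, $\mathbf{H_2}$ has bounded projection to the annulus about $\sigma$. Suppose a curve $x$ is disjoint from $\delta_k$ and from a curve of $\mathbf{H_2}$. For large $k$, it must miss $\sigma$. Since $\sigma$ and $\delta_k$ fill $Y$, $x$ is $\lambda$ or $\rho$. But these meet every curve of $\mathbf{H_2}$.
\end{proof}

\section{Toroidal Bridge Number}
\label{torbridgesect}

Let $\tau$ be a regular tunnel, $K = K_\tau$ and $b = b_1(K)$. Consider spines $G$ that have an edge $t$ dual to $\tau$. Each contains $K$ as the cycle missing $t$, and all its cycles are knotted. Call a splitting of such a spine \textit{admissible} if $g \leq 1$ and
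\[ n(K) + 2g \leq 2b + 2. \]

Admissible splittings exist. Put $K$ in position with $b$ maxima for the height function of Section~\ref{bridgesect}, and attach $t$ in general position at regular points of $K$. Regard a vertex as a maximum if two edge-ends descend from it, and as a minimum otherwise. Take a thick level between each minimum and a maximum immediately above it, and a thin level between each maximum and a minimum immediately above it. Then $g=1$ and $n(K) = 2b$.

\begin{Lem}
\label{minlem}
There is an admissible splitting $\cH$, of least complexity over all such spines, for which one of the following holds: conclusion (b) of Lemma~\ref{movelem} applies, or $G$ is a $\theta$-curve and $t$ misses $\cH$, is a rung, or is a clasp.
\end{Lem}

\begin{proof}
Take any admissible splitting of least complexity. If $t$ misses it then $t$ is not a loop and we are done. Otherwise apply Lemma~\ref{movelem}. Flipping an edge other than $t$ that misses $\cH$ preserves admissibility and complexity. Conclusion (a) contradicts minimality. So we need only rule out (c) with $e \neq t$.

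In that case the flipped spine still has an edge dual to $\tau$, and $K$ uses exactly two legs of $e$. For a clasp, $n(K)$ rises by at most two and the genus drops. For a rung, $n(K)$ gains one for each of the two distinguished legs that $K$ uses. It loses one if $K$ contains $e$, and loses one if $K$ contains $e'$. If $K$ uses both distinguished legs then it contains both $e$ and $e'$. If it uses one then it contains one of them. So the new splitting is admissible, which contradicts minimality.
\end{proof}

\begin{Prop}
\label{keyprop}
Suppose $\tau$ is regular and $K = K_\tau$ is not a torus knot. Then one of the following holds, where $b = b_1(K)$.
\begin{enumerate}
\item[(i)] There is a triple $\{\lambda',\rho',\tau\}$ with $b_1(K_{\lambda'}) + b_1(K_{\rho'}) \leq b$.
\item[(ii)] Some tunnel of a torus knot is disjoint from $\tau$. Moreover, there is a path in $C(\Sigma)$ of length at most $2b+2$, from a curve $x$ meeting $\tau$ at most twice to $\mathbf{H_2}$, none of whose vertices is a tunnel.
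\end{enumerate}
\end{Prop}

\begin{proof}
Take $G$ and $\cH$ from Lemma~\ref{minlem}. Suppose first that $G$ is the $\theta$-curve of a triple $\{\lambda',\rho',\tau\}$ and that $t$ misses $\cH$, is a rung, or is a clasp. Write $J_1 = K_{\lambda'}$ and $J_2 = K_{\rho'}$. These are cycles of $G$ and of every flip of $t$. By Corollary~\ref{amalcoro}, (i) holds if one of these spines has a splitting with
\begin{equation}
\label{goaleq}
n(J_1) + n(J_2) + 4g - 4 \leq 2b.
\end{equation}

If $t$ misses $\cH$ then $n(J_1) + n(J_2) = n(K)$, and (\ref{goaleq}) follows. If $t$ is a clasp then the flipped spine is a $\theta$-curve, both $J_i$ contain the new edge, and the new splitting has genus zero and $n(J_1) + n(J_2) = n(K) + 2$. Again (\ref{goaleq}) follows. If $t$ is a rung and the flipped spine is a $\theta$-curve, the new splitting has $n(J_1) + n(J_2) = n(K)$, which gives (\ref{goaleq}).

Suppose $t$ is a rung and the flipped spine is an eyeglass $G'$, with stem $s$. The disk dual to $s$ meets $\tau$ twice. The new splitting has $n(J_1) + n(J_2) = n(K) + 2$ and $n(s) = -1$. If its genus is zero then (\ref{goaleq}) holds. Otherwise it satisfies
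\[ n(J_1) + n(J_2) \leq 2b + 2, \qquad n(J_1) + n(J_2) + 2n(s) \leq 2b. \]
Both left-hand sides are weighted net numbers. Choose a genus-one splitting of $G'$ of least complexity subject to these two inequalities. If $n(s) \geq 0$ then (\ref{goaleq}) holds. If $n(s) < 0$ then no edge misses the splitting and conclusion (c) of Lemma~\ref{movelem} is impossible. In conclusion (a) the genus must drop, by minimality. This gives a genus-zero splitting with $n(J_1) + n(J_2) \leq 2b+4$, which is (\ref{goaleq}).

We are left with conclusion (b), for either $G$ or $G'$. So a cycle $c$ lies in a Heegaard torus $T$. As $K$ is not a torus knot, $c = K_\delta$ for a tunnel $\delta \neq \tau$ disjoint from $\tau$. By Corollary~\ref{amalcoro}, $T$ meets the rest of the spine at most $2b$ times, not counting points on a stem. (For $G'$, use $n(c) \geq 2$.) If the spine is a $\theta$-curve, let $x$ be one of the two curves of $T \cap \Sigma$ that run along $c$. It crosses $\tau$ once. If the spine is an eyeglass, let $x$ be the meridian of the stem, and call curves parallel to it \textit{stem curves}. In either case $x$ is not a tunnel and meets $\tau$ at most twice.

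The annulus $A = T \setminus c$ is essential in the exterior of the non-trivial torus knot $c$. Compress the planar surface $T \cap H_2$ as far as possible in $H_2$. The compressing curves are trivial in $A$, so one component $Q$ of the result caps off in $H_1$ to an annulus isotopic to $A$. This $Q$ is not boundary parallel in $H_2$. Otherwise $A$ could be isotoped into the compression body $H_1 \setminus c$, where every incompressible annulus with boundary on the torus is boundary parallel. Thus $Q$ is an essential planar surface such that

\smallskip
$(\dagger)$ \textit{$\partial Q$ misses $x$ and has at most $2b+2$ components other than stem curves.}
\smallskip

We finish with an argument in the style of Hartshorn~\cite{Har}. An essential surface in a handlebody, other than a disk, can be boundary compressed. The result is incompressible and has an essential component~\cite{Sch}, and its boundary can be made disjoint from the original boundary. For a planar surface, each component of the result has fewer boundary curves.

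Among essential planar surfaces satisfying $(\dagger)$, choose $Q$ with the fewest boundary curves. We claim that none is a stem curve. Otherwise $Q$ is not a disk, and we boundary compress it along an arc $\alpha \subset \Sigma$. The new boundary still misses $x$. The arc cannot join two different stem curves, since it would then span the annulus between them and $Q$ would be compressible or boundary parallel. Unless both ends of $\alpha$ are on one stem curve, no component of the result has more non-stem curves than $Q$, and we contradict minimality.

If both ends are on one stem curve, that curve splits into two non-separating curves, one on each of two components. If both components have a further non-stem curve, then both satisfy $(\dagger)$ and one is essential. If one has no further non-stem curve, its boundary is non-zero in $H_1(\Sigma;\mathbf{Z}/2)$, so it is essential and satisfies $(\dagger)$. Either way we contradict minimality, which proves the claim.

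So $Q$ has at most $2b+2$ boundary curves. Repeated boundary compression gives a sequence of at most $2b+2$ essential planar surfaces, starting with $Q$ and ending with a disk. By Theorem~\ref{morthm}, each has a boundary curve that is not a tunnel. These curves, preceded by $x$, form the path in (ii).
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{addlem} and~\ref{farlem}]
Let $\mu = b_1(K_\lambda) + b_1(K_\rho)$. Every member of $\cB(\tau)$ is regular. We first check that none is a tunnel of a torus knot. For Lemma~\ref{addlem}, this follows by applying Theorem~\ref{torusthm} repeatedly.

For Lemma~\ref{farlem}, take $\tau$ as in Lemma~\ref{pathlem} with $M = 2\mu + d(\lambda) + d(\rho)$. Then every $\tau^* \in \cB(\tau)$ has $d(\tau^*) \geq 1 + \min\{d(\lambda),d(\rho)\} \geq 3$, so its knot is hyperbolic. Equality holds for $\tau$, because $\tau$ is disjoint from $\lambda$ and $\rho$. This proves the formula for $d(\tau)$.

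In both cases, choose $\tau^* \in \cB(\tau)$ to minimize $b = b_1(K_{\tau^*})$, and suppose $b < \mu$. Apply Proposition~\ref{keyprop} to $\tau^*$. In case (i), neither $\lambda'$ nor $\rho'$ belongs to $\cB(\tau)$, by minimality. So they are $\lambda$ and $\rho$, and $\mu \leq b$, a contradiction. In case (ii), $K_\lambda$ or $K_\rho$ is a torus knot, which is excluded in Lemma~\ref{addlem}. For Lemma~\ref{farlem}, the path in (ii) contradicts Lemma~\ref{pathlem}. Hence $b_1(K_\tau) \geq b \geq \mu$.
\end{proof}

Together with the bound $b_1(K_\tau) \leq u(\tau)$ from Section~\ref{bridgesect}, Lemma~\ref{addlem} and induction give an exact formula.

\begin{Coro}
\label{exactcoro}
Let $\tau$ be regular. Suppose that neither $\tau$ nor any regular ancestor of $\tau$ has a tunnel of a torus knot as a parent. Then $b_1(K_\tau) = u(\tau)$.
\end{Coro}

\begin{proof}[Proof of Theorem~\ref{levelthm}]
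If $d(\tau) \geq 4$ then both parents have distance at least three, so their knots are hyperbolic. Now assume the hypothesis of Lemma~\ref{addlem}. Then $b \geq 2$, so $b_0(K) \geq 2b > b+1$ by Lemma~\ref{halflem}. Take $G$ and $\cH$ from Lemma~\ref{minlem}. By Corollary~\ref{amalcoro}, $g=1$ and $n(K) = 2b$.

By Theorem~\ref{torusthm}, no cycle of $G$ is a torus knot, so $G$ is the $\theta$-curve of a triple $\{\lambda',\rho',\tau\}$. If $t$ were a clasp, the genus-zero splitting found in the proof of Proposition~\ref{keyprop} would give $b_0(K_{\lambda'}) + b_0(K_{\rho'}) \leq b+1$. But this sum is at least $b_0(K)$ by Theorem~\ref{cmthm}, since either $\lambda',\rho'$ are the parents of $\tau$ or one of them is a descendant. So $t$ is a rung or misses $\cH$.

By minimality, $\cH$ is reduced and no thick surface has disjoint c-disks on opposite sides. By Lemma~\ref{sweeplem}, the thin surfaces meet $H_2$ in incompressible surfaces. By Theorem~\ref{morthm}, a thin sphere would be boundary parallel in $H_2$, and so would bound a ball as in Lemma~\ref{discardlem}. That lemma, with $L = K \cap B$, would contradict minimality. So there are no thin spheres, and every surface of $\cH$ is a torus.

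If $t$ is a rung, it slides into a thick torus. Suppose $t$ lies in a body $C$. Its ends are on different arcs of $K \cap C$, since every cycle meets $\cH$. Each of these arcs has an end on $\partial_+ C$, because an arc with both ends on the torus $\partial_- C$ would force $\partial_+ C$ to have larger genus. So there is a $\partial$-disk running along one arc, then $t$, then the other arc, and $t$ slides across it into $\partial_+ C$. In both cases, apply Lemma~\ref{amallem} to $K$ and this thick torus, with the finger moves avoiding the tunnel.
\end{proof}

\section{The Main Theorems}
\label{mainthmsect}

\begin{Lem}
\label{startlem}
There are tunnels $\rho$ and $\delta_m$, for $m \geq 2$, such that $K_\rho$ is a trefoil, $b_0(K_{\delta_m}) = m$, and $\{\rho,\delta_m,\delta_{m+2}\}$ is a triple that is flat along $\rho$. Moreover $d(\delta_m) = 3$ for $m \geq 4$.
\end{Lem}

\begin{proof}
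Let $c$ be a trefoil in a level torus, winding three times around the upper solid torus, and let $J$ be the core of that solid torus. Joining $c$ to $J$ by a vertical stem gives an eyeglass spine, which represents the upper tunnel of $c$. Let $\rho$ be dual to $J$. Split the stem into two parallel strands with any number of half twists. The resulting $\theta$-curve is flat along $\rho$, and its cycles are $c$, $J$ and a band sum of $c$ and $J$ along the stem.

The link $c \cup J$ is the closure of the braid $(s_1^2 s_2 s_3)^2$, in which $J$ is the first strand and the stem joins the first two strands. So two of the band sums are the closures of $s_1^{\pm 1}(s_1^2 s_2 s_3)^2$. These braids destabilize to
\[ s_1 s_2 s_1^2 s_2^2 = s_2^2 s_1 s_2^3 \qquad \text{and} \qquad s_1^3 s_2 s_1^2 s_2^2 = (s_1 s_2)^4. \]
Their closures are the $(2,5)$ and $(3,4)$ torus knots, which have bridge numbers two and three. Let $\delta_2$ and $\delta_3$ be the corresponding tunnels.

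Given a flat triple containing $\rho$ and $\delta_m$, twist its third member as in Lemma~\ref{flatlem}(2). For a large number of twists we obtain a child $\delta_{m+2}$ of $\{\rho,\delta_m\}$, in a triple that is again flat. It is regular, so its knot has bridge number $m+2$ by Theorem~\ref{cmthm}. Its distance is at least three by Lemma~\ref{twistlem}, and at most $d(\rho) + 1 = 3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The condition is necessary by Lemma~\ref{halflem}. Conversely, suppose $2n \leq m$. If $n = 1$ and $m \geq 4$, the knot $K_{\delta_m}$ is hyperbolic and has $b_1 = 1$ by Lemma~\ref{flatlem}. For $n=1$ and $m = 2, 3$, take the figure-eight knot and the $(-2,3,7)$ pretzel knot.

For $n \geq 2$, let $\tau_1 = \delta_{m-2n+2}$. Inductively, let $\tau_{k+1}$ be a child of $\{\tau_k,\rho\}$ satisfying Lemma~\ref{farlem}. Such children exist because the non-separating slopes are unbounded in the Farey graph. By Lemmas~\ref{flatlem} and~\ref{steplem}, $\{\tau_k,\rho\}$ has type $(k,1)$, so $b_1(K_{\tau_k}) \leq k$. Lemma~\ref{farlem} gives $b_1(K_{\tau_k}) \geq k$. By Theorem~\ref{cmthm}, each step adds two to the bridge number. Thus $K_{\tau_n}$ has $b_0 = m$ and $b_1 = n$. It is hyperbolic because $d(\tau_n) = 3$.
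\end{proof}

\begin{proof}[Proof of Theorem~\ref{pellthm}]
We show by induction on $d$ that $d(\tau) \geq d$ implies $b_1(K_\tau) \geq P_{d-2}$. This is trivial for $d=3$. For $d \geq 4$, the parents $\lambda,\rho$ of $\tau$ have distance at least $d-1 \geq 3$, so Lemma~\ref{addlem} applies to $\tau$. This settles $d=4$. For $d \geq 5$, say that $\rho$ has parents $\lambda,\lambda'$. Then $d(\lambda') \geq d-2 \geq 3$, so Lemma~\ref{addlem} applies to $\rho$ as well, and
\[ b_1(K_\tau) \geq 2b_1(K_\lambda) + b_1(K_{\lambda'}) \geq 2P_{d-3} + P_{d-4} = P_{d-2}. \]

For sharpness, suppose $\{\lambda,\rho\}$ has type $(i,j)$ and both members have distance $d$. Choose a child $\tau$ of $\{\lambda,\rho\}$, and then a child $\tau'$ of $\{\tau,\lambda\}$, both satisfying Lemma~\ref{farlem}. Both have distance $d+1$, and by Lemma~\ref{steplem} the pair $\{\tau,\tau'\}$ has type $(i+j, 2i+j)$. Start with the pair $\{\delta_4,\delta_6\}$, which has type $(1,1)$ and whose members have distance three. Iterating gives the types $(1,1), (2,3), (5,7), (12,17), \dots$, whose first entries satisfy the recursion defining $P_k$. So for each $d \geq 3$ there is a tunnel of distance $d$ whose knot has $b_1 \leq P_{d-2}$.
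\end{proof}

\begin{thebibliography}{99}

\bibitem{BRZ} M.~Boileau, M.~Rost and H.~Zieschang, On Heegaard decompositions of torus knot exteriors and related Seifert fibre spaces, \textit{Math. Ann.} 279 (1988), 553--581.

\bibitem{BTZ} R.~S. Bowman, S.~Taylor and A.~Zupan, Bridge spectra of twisted torus knots, arXiv:1403.6504.

\bibitem{CMtree} S.~Cho and D.~McCullough, The tree of knot tunnels, \textit{Geom. Topol.} 13 (2009), 769--815.

\bibitem{CMtorus} S.~Cho and D.~McCullough, Cabling sequences of tunnels of torus knots, \textit{Algebr. Geom. Topol.} 9 (2009), 1--20.

\bibitem{CMlevel} S.~Cho and D.~McCullough, Tunnel leveling, depth, and bridge numbers, \textit{Trans. Amer. Math. Soc.} 363 (2011), 259--280.

\bibitem{CMsplit} S.~Cho and D.~McCullough, Iterated splitting and the classification of knot tunnels, \textit{J. Math. Soc. Japan} 65 (2013).

\bibitem{GST} H.~Goda, M.~Scharlemann and A.~Thompson, Levelling an unknotting tunnel, \textit{Geom. Topol.} 4 (2000), 243--275.

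\bibitem{Gor} C.~McA. Gordon, On primitive sets of loops in the boundary of a handlebody, \textit{Topology Appl.} 27 (1987), 285--299.

\bibitem{Har} K.~Hartshorn, Heegaard splittings of Haken manifolds have bounded distance, \textit{Pacific J. Math.} 204 (2002), 61--75.

\bibitem{HS} C.~Hayashi and K.~Shimokawa, Thin position of a pair (3-manifold, 1-submanifold), \textit{Pacific J. Math.} 197 (2001), 301--324.

\bibitem{IJK} A.~Ido, Y.~Jang and T.~Kobayashi, Heegaard splittings of distance exactly $n$, \textit{Algebr. Geom. Topol.} 14 (2014), 1395--1411.

\bibitem{J} J.~Johnson, Bridge number and the curve complex, arXiv:math/0603102.

\bibitem{JT} J.~Johnson and A.~Thompson, On tunnel number one knots that are not $(1,n)$, arXiv:math/0606226.

\bibitem{MS} H.~Masur and S.~Schleimer, The geometry of the disk complex, \textit{J. Amer. Math. Soc.} 26 (2013), 1--62.

\bibitem{MMS} Y.~Minsky, Y.~Moriah and S.~Schleimer, High distance knots, \textit{Algebr. Geom. Topol.} 7 (2007), 1471--1483.

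\bibitem{MR} Y.~Moriah and H.~Rubinstein, Heegaard structures of negatively curved 3-manifolds, \textit{Comm. Anal. Geom.} 5 (1997), 375--412.

\bibitem{Mor} K.~Morimoto, Planar surfaces in a handlebody and a theorem of Gordon--Reid, in \textit{Knots '96}, World Scientific, 1997, 123--146.

\bibitem{MSY} K.~Morimoto, M.~Sakuma and Y.~Yokota, Examples of tunnel number one knots which have the property ``$1+1=3$'', \textit{Math. Proc. Cambridge Philos. Soc.} 119 (1996), 113--118.

\bibitem{Sch} M.~Scharlemann, Proximity in the curve complex: boundary reduction and bicompressible surfaces, \textit{Pacific J. Math.} 228 (2006), 325--348.

\bibitem{TT} S.~Taylor and M.~Tomova, Thin position for knots, links, and graphs in 3-manifolds, \textit{Algebr. Geom. Topol.} 18 (2018); arXiv:1606.03331.

\bibitem{TTsat} S.~Taylor and M.~Tomova, The genus 1 bridge number of satellite knots, arXiv:2401.01834.

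\end{thebibliography}

\end{document}
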